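\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}

\begin{document}

\title[Shrinkers with nonnegative Ricci curvature]
{A maximum principle for shrinkers with nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G.~Wu and J.-Y.~Wu proved that a $4$-dimensional simply connected complete
noncompact nonflat shrinker with $Ric\ge0$ and sectional curvature $K\le1/4$
is isometric to $\RR\times\Sph^3$. We give a short proof, which works in every
dimension $n\ge3$ under the bound $K\le\frac1{2(n-2)}$. It applies the maximum
principle to the sum of the largest $n-1$ Ricci eigenvalues. It takes no limit
of manifolds, involves no integration by parts, and quotes no classification
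of shrinkers. We also give short proofs of their four companion theorems on
$\RR\times\Sph^3$ and $\RR^2\times\Sph^2$.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{shrinker} $(M,g,f)$ consists of a connected complete Riemannian
$n$-manifold and a smooth function on it satisfying
\begin{equation}\label{soliton}
Ric+\mathrm{Hess}\,f=\tfrac12g.
\end{equation}
Shrinkers generate self-similar Ricci flows and model Type~I singularities
\cite{Ham,Na}. The basic noncompact examples are the cylinders
$\RR^{n-m}\times\Sph^m$. Here and below $\Sph^m$, $m\ge2$, is the round sphere
with $Ric=\frac12g$, so its sectional curvature is $\frac1{2(m-1)}$.

Up to dimension $3$ all shrinkers are known \cite{CCZ,Ham,Iv,NW,Pe}. In higher
dimensions, a simply connected noncompact shrinker with $Ric\ge0$ is expected
to split off a line. This holds under nonnegative sectional curvature
\cite{MW17}, under nonnegative $2$nd-Ricci curvature \cite{LN,WW23}, and, by
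recent work of Xu-Zhang \cite{XZ}, for K\"ahler shrinkers. The general question
is open; see Shi-Xu \cite{SX}. In another direction, Ou-Wu \cite{OW}
characterized Einstein cylinders by a lower bound on the scalar curvature.

In dimension $4$, G.~Wu and J.-Y.~Wu \cite{WW} confirmed the expected splitting
under several additional hypotheses. Our main purpose is to give an elementary
proof of their Theorem~1.1. We then treat their Theorems 1.2--1.5, keeping
their numbering. Throughout, $R$ is the scalar curvature, $K$ is the sectional
curvature, and $\lambda_1\le\dots\le\lambda_n$ are the eigenvalues of $Ric$.

\subsection{Rigidity when the model is $\RR\times\Sph^{n-1}$}

The case $n=4$ of the following statement is \cite[Theorem 1.1]{WW}.

\begin{theorem}\label{main}
Let $(M,g,f)$ be a simply connected noncompact nonflat shrinker of dimension
$n\ge3$. If $Ric\ge0$ and $K\le\frac1{2(n-2)}$, then $(M,g)$ is isometric to
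$\RR\times\Sph^{n-1}$.
\end{theorem}

The cylinder attains the bound on $K$. The proof in \cite{WW} first identifies
the geometry at infinity, using Naber's splitting theorem \cite{Na}, its
refinement by Munteanu-Wang \cite{MW19} and the classification of
$3$-dimensional shrinkers. It then proves a decay rate for $\lambda_1$,
converts a barrier inequality into an integral one by a theorem of Ishii
\cite{Is}, and selects a level set of $f$ on which a boundary term has a good
sign. It ends with a classification theorem for constant scalar curvature
\cite{FG}.

We need none of these steps. The reason is that $u=R-\lambda_1$ satisfies
\begin{equation}\label{key}
\Delta_fu\ge\lambda_2\,(n-1-2u)
\end{equation}
on all of $M$, whether or not the metric is close to a cylinder. The
monotonicity of $R$ along the flow of $\nabla f$ shows that the right side is
nonnegative outside a compact set, and also that $u$ has an interior maximum
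there. Hence $R$ is constant and $\lambda_1=0$ on an open set, and the Bochner
formula for $|Ric|^2$ identifies the metric.

Several ingredients have precedents. The monotonicity of $R$ was used by
Perelman \cite{Pe}. Petersen-Wylie \cite{PW09} combined it with analyticity to
show that $R$ is constant when $R$ itself is $f$-subharmonic near infinity; see
also \cite{Na}. Lemma~\ref{maxp} adapts their idea to functions lying below
$R$. Barrier inequalities for Ricci eigenvalues appear in \cite{PW10,MW17}, and
the combinations $R-\lambda_1$ and $R-\lambda_1-\lambda_2$ occur in the proofs
of \cite[Theorems 1.2 and 1.4]{WW}. What we add is \eqref{key}, together with
the observation that a pointwise argument can replace the asymptotic and
integral analysis.

The next two results also concern $\RR\times\Sph^3$.

\begin{theorem}\label{pinch}
Let $(M^4,g,f)$ be a simply connected noncompact nonflat shrinker with
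$Ric\ge0$ and bounded $R$. If $\lambda_1+\lambda_2\ge R/3$, then $(M,g)$ is
isometric to $\RR\times\Sph^3$.
\end{theorem}

\begin{theorem}\label{euler}
Let $(M^4,g,f)$ be a simply connected noncompact shrinker with $Ric\ge0$ and
bounded $R$. Then $\chi(M)\ge0$, with equality exactly when $(M,g)$ is
isometric to $\RR\times\Sph^3$.
\end{theorem}

In \cite{WW}, Theorem~\ref{euler} is derived from the Gauss-Bonnet-Chern
formula, assuming that $R\le3$ and that $M$ is asymptotic to
$\RR\times\Sph^3$. Counting ends gives it without these assumptions.

\subsection{Rigidity when the model is $\RR^2\times\Sph^2$}

The bi-Ricci curvature \cite{SY} of an orthonormal pair $v,w$ is
$Ric(v,v)+Ric(w,w)-K(v,w)$.

\begin{theorem}\label{sect}
Let $(M^4,g,f)$ be a simply connected noncompact nonflat shrinker with
$Ric\ge0$ and $\sup R<3/2$. If $K\le1/2$, then $(M,g)$ is isometric to
$\RR^2\times\Sph^2$.
\end{theorem}

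\begin{theorem}\label{biric}
Theorem~\ref{sect} remains true if the hypothesis $K\le1/2$ is replaced by
nonnegativity of the bi-Ricci curvature.
\end{theorem}

Unlike Theorem~\ref{main}, our proofs of Theorems \ref{pinch}, \ref{sect} and
\ref{biric} still use the known limits along integral curves of $\nabla f$,
recalled in Theorem~\ref{limit}. They do not use the classification of ancient
$\kappa$-solutions, the level set volume estimates, or the theorem of
Cheng-Zhou \cite{ChZ}, all of which enter the proofs in \cite[Section 4]{WW}.

Section~\ref{pre} lists the standard facts that we quote.
Section~\ref{cyl} proves Theorem~\ref{main}, and then Theorems \ref{pinch} and
\ref{euler}. Section~\ref{prod} proves Theorems \ref{sect} and \ref{biric}.

\section{Preliminaries}\label{pre}

Write $\Delta_f=\Delta-\nabla_{\nabla f}$. With the usual additive
normalization of $f$, equation \eqref{soliton} implies (see \cite{Ham,PW10})
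\begin{gather}
R+|\nabla f|^2=f,\qquad \nabla R=2Ric(\nabla f),\qquad
\Delta_ff=\tfrac n2-f,\label{first}\\
\Delta_fR_{ij}=R_{ij}-2R_{ikjl}R_{kl},\qquad
\Delta_fR=R-2|Ric|^2.\label{second}
\end{gather}
On a noncompact shrinker $f(x)\to\infty$ as $x\to\infty$ \cite{CZ}, and on a
nonflat shrinker $R>0$ \cite{PRS}. Every shrinker is real analytic \cite{Ko}.
Two complete simply connected analytic Riemannian manifolds with isometric
nonempty open subsets are isometric \cite[Chapter VI, Corollary 6.4]{KN}.
Consequently:
\begin{equation}\label{extend}
\parbox{0.82\textwidth}{a simply connected shrinker is isometric to
$\RR^{n-m}\times\Sph^m$ as soon as some nonempty open subset of it is
isometric to an open subset of that cylinder.}
\end{equation}

For a continuous function $u$, the inequality $\Delta_fu\ge h$ is understood
\emph{in the barrier sense}: near each point $x$ there is a smooth $v\le u$
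with $v(x)=u(x)$ and $\Delta_fv(x)\ge h(x)$. Calabi's strong maximum principle
\cite{Cal} states that if $\Delta_fu\ge0$ on a connected open set and $u$
attains its maximum there, then $u$ is constant.

At a point $x$, let $e_1,\dots,e_n$ be orthonormal eigenvectors of $Ric$ for
$\lambda_1,\dots,\lambda_n$. Put $K_{ij}=K(e_i,e_j)$ for $i\ne j$ and
$K_{ii}=0$, so that $\lambda_j=\sum_iK_{ij}$. Extend the $e_i$ by parallel
transport along geodesics from $x$. The smooth function
$\sum_{i>k}Ric(e_i,e_i)$ is at most $\sum_{i>k}\lambda_i$, with equality at
$x$, and $\nabla e_i=\Delta e_i=0$ at $x$. Thus \eqref{second} gives
\begin{equation}\label{eig}
\Delta_f\sum_{i>k}\lambda_i\ \ge\
\sum_{i>k}\Big(\lambda_i-2\sum_jK_{ij}\lambda_j\Big).
\end{equation}

Suppose now that $M$ is noncompact, $Ric\ge0$ and $R$ is bounded. Set
\[
a=1+\max\{\tfrac n2,\ \sup R\},\qquad E=\{f>a\}.
\]
By \eqref{first}, on $\{f\ge a\}$ we have $1\le|\nabla f|^2\le f$ and
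$\Delta_ff<0$. Since $f$ is proper, every integral curve $\gamma$ of
$\nabla f$ starting in $E$ is defined for all $t\ge0$, stays in $E$ and tends
to infinity. We call such a curve a \emph{flow line}. Along it,
\begin{equation}\label{mono}
\frac d{dt}R(\gamma(t))=2Ric(\nabla f,\nabla f)\ge2\lambda_1(\gamma(t))\ge0.
\end{equation}

Nothing else is needed for Theorem~\ref{main}. The next result is used only for
Theorems \ref{pinch}, \ref{sect} and \ref{biric}. A $4$-dimensional shrinker
with bounded $R$ has bounded curvature \cite{MW15}. By \cite{Na}, it therefore
subconverges smoothly along each flow line to $\RR\times N$, where $N$ is a
$3$-dimensional shrinker. By \cite{CCZ}, $N$ is a quotient of $\RR^3$,
$\RR\times\Sph^2$ or $\Sph^3$. We record the consequence that we need.

\begin{theorem}[\cite{CCZ,MW15,Na}]\label{limit}
Let $(M^4,g,f)$ be a noncompact shrinker with $Ric\ge0$ and bounded $R$. For
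each flow line $\gamma$ there are $t_i\to\infty$ such that the Ricci
eigenvalues at $\gamma(t_i)$ converge to one of
\[
(0,0,0,0),\qquad(0,0,\tfrac12,\tfrac12),\qquad(0,\tfrac12,\tfrac12,\tfrac12).
\]
\end{theorem}

\section{Classification when the model is $\RR\times\Sph^{n-1}$}\label{cyl}

Theorem~\ref{main} follows from three lemmas. The first is the differential
inequality \eqref{key}.

\begin{lemma}\label{ineq}
On a shrinker of dimension $n\ge3$ with $Ric\ge0$ and $K\le\frac1{2(n-2)}$, the
function $u=R-\lambda_1$ satisfies
\[
\Delta_fu\ge\lambda_2\,(n-1-2u).
\]
Moreover, $R\le\frac{n-1}2+2\lambda_1$.
\end{lemma}

\begin{proof}
For $j\ge2$ put $b_j=1-2\sum_{i\ge2}K_{ij}$. The sum consists of $n-2$
sectional curvatures, so $b_j\ge0$. Since
$\sum_{i,j\ge2}K_{ij}=R-2\lambda_1$,
\[
0\le\sum_{j\ge2}b_j=n-1-2R+4\lambda_1=(n-1-2u)+2\lambda_1.
\]
This proves the bound on $R$. Now use \eqref{eig} with $k=1$, together with
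$\sum_{i\ge2}K_{i1}=\lambda_1$:
\begin{align*}
\Delta_fu&\ge\sum_{j\ge2}\lambda_jb_j-2\lambda_1^2
\ge\lambda_2\sum_{j\ge2}b_j-2\lambda_1^2\\
&=\lambda_2(n-1-2u)+2\lambda_1(\lambda_2-\lambda_1).
\end{align*}
The last term is nonnegative.
\end{proof}

The second lemma is the maximum principle.

\begin{lemma}\label{maxp}
Let $(M,g,f)$ be a noncompact shrinker with $Ric\ge0$ and bounded $R$. Let $u$
be a continuous function on $E$ with $u\le R$ and $\Delta_fu\ge0$. Suppose that
for each flow line $\gamma$ there are $t_i\to\infty$ with
$(R-u)(\gamma(t_i))\to0$. Then $u$ and $R$ are equal and constant on some
component of $E$.
\end{lemma}

\begin{proof}
Let $c=u(x_0)$ be the maximum of $u$ on the compact set $\{f=a+1\}$. For
$\varepsilon>0$, the function $u-\varepsilon f$ tends to $-\infty$ at infinity.
It has no local maximum in $E$, because $\Delta_f(u-\varepsilon f)>0$ there.
Its maximum over $\{f\ge a+1\}$ is therefore attained on $\{f=a+1\}$. Letting
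$\varepsilon\to0$ gives $u\le c$ on $\{f\ge a+1\}$.

Let $\gamma$ be the flow line from an arbitrary point $x\in E$. By
\eqref{mono},
\[
u(x)\le R(x)\le\lim_{i\to\infty}R(\gamma(t_i))
=\lim_{i\to\infty}u(\gamma(t_i))\le c.
\]
So $u$ attains its maximum over the open set $E$ at $x_0$. By the strong
maximum principle, $u\equiv c$ on the component containing $x_0$, and the same
chain of inequalities gives $R\equiv c$ there.
\end{proof}

The third lemma recognizes the cylinder. We include the case $m=n-2$ for use in
Section~\ref{prod}.

\begin{lemma}\label{boch}
Let $(M^n,g,f)$ be a simply connected nonflat shrinker with $Ric\ge0$, and let
$m\in\{n-1,n-2\}$, $m\ge2$. Suppose that on a nonempty open set $V$ the scalar
curvature is constant, $Ric$ has rank at most $m$, and $K\le\frac1{2(m-1)}$.
Then $(M,g)$ is isometric to $\RR^{n-m}\times\Sph^m$.
\end{lemma}

\begin{proof}
By \eqref{second}, $|Ric|^2=R/2$ is constant on $V$. Since
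$\lambda_i\lambda_j\ge0$ and $\sum_{i\ne j}\lambda_i\lambda_j=R^2-|Ric|^2$, we
have on $V$
\begin{align*}
0=\tfrac12\Delta_f|Ric|^2
&=|\nabla Ric|^2+|Ric|^2-2\sum_{i\ne j}K_{ij}\lambda_i\lambda_j\\
&\ge|\nabla Ric|^2+\frac{m|Ric|^2-R^2}{m-1}.
\end{align*}
The last term is nonnegative by the Cauchy-Schwarz inequality and the rank
assumption. Hence $\nabla Ric=0$ on $V$, and the largest $m$ eigenvalues are
equal. Their common value is $|Ric|^2/R=1/2$.

The two eigenspaces of $Ric$ are parallel, so $V$ is locally a product. One
factor is Ricci-flat of dimension at most $2$, hence flat. The other has
dimension $m$, Ricci curvature $\frac12$ and $K\le\frac1{2(m-1)}$, which forces
$K\equiv\frac1{2(m-1)}$. Now apply \eqref{extend}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The curvature assumptions bound $R$. Integrating \eqref{mono} shows that
$\int_0^\infty\lambda_1(\gamma(t))\,dt<\infty$ for each flow line $\gamma$, so
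$\lambda_1(\gamma(t_i))\to0$ for some $t_i\to\infty$. By \eqref{mono} and the
last assertion of Lemma~\ref{ineq},
\[
R(\gamma(0))\le\lim_{i\to\infty}R(\gamma(t_i))\le\tfrac{n-1}2.
\]
Thus $u=R-\lambda_1\le R\le\frac{n-1}2$ on $E$, and Lemma~\ref{ineq} gives
$\Delta_fu\ge0$ on $E$. By Lemma~\ref{maxp}, $R$ is constant and $\lambda_1=0$
on a nonempty open set. Lemma~\ref{boch} with $m=n-1$ completes the proof.
\end{proof}

For Theorem~\ref{pinch} we can apply Lemma~\ref{maxp} to $R$ itself.

\begin{proof}[Proof of Theorem \ref{pinch}]
Put $d=\lambda_3+\lambda_4-2\lambda_2\ge0$. The pinching hypothesis says that
$d\le2\lambda_1$. We have
\[
R=\lambda_1+3\lambda_2+d,\qquad
|Ric|^2\le\lambda_1^2+3\lambda_2^2+2\lambda_2d+d^2.
\]
Using $\lambda_2\ge\lambda_1\ge0$, we obtain
\[
R^2-3|Ric|^2\ge6\lambda_1\lambda_2-2\lambda_1^2+2\lambda_1d-2d^2
\ge2(2\lambda_1-d)(\lambda_1+d)\ge0.
\]
Hence $\Delta_fR\ge\frac23R(\frac32-R)$. Theorem~\ref{limit} and \eqref{mono}
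give $R\le\frac32$ on $E$. By Lemma~\ref{maxp} with $u=R$, the scalar curvature
is constant on a component $V$ of $E$.

On $V$, set $\nu=\nabla f/|\nabla f|$. Then $Ric(\nu)=0$ by \eqref{first}, so
$\lambda_1=0$ and $d=0$. It follows that
$\lambda_2=\lambda_3=\lambda_4=|Ric|^2/R=\frac12$. Therefore
$\mathrm{Hess}\,f=\frac12\nu\otimes\nu$, and $\nu$ is parallel. So $V$ is
locally the product of an interval and an Einstein $3$-manifold with
$Ric=\frac12g$. The latter has constant curvature $\frac14$, and \eqref{extend}
applies.
\end{proof}

Theorem~\ref{euler} needs only a count of ends.

\begin{proof}[Proof of Theorem \ref{euler}]
Since $f$ is proper and has no critical points in $\{f\ge a\}$, the manifold
$M$ is obtained from the compact manifold $D=\{f\le a\}$ by attaching
$\partial D\times[0,\infty)$. So $D$ is simply connected, and the number $k$ of
components of $\partial D$ is the number of ends of $M$. With real
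coefficients, Lefschetz duality and the exact sequence of $(D,\partial D)$ give
$b_3(D)=\dim H^1(D,\partial D)=k-1$. Hence
\[
\chi(M)=2+b_2(M)-k.
\]
If $k=1$, then $\chi(M)\ge1$. If $k\ge2$, the Cheeger-Gromoll theorem \cite{CG}
gives $M=\RR\times N$ with $N$ compact. Restricting \eqref{soliton} to a slice
shows that $N$ is a simply connected compact $3$-dimensional shrinker, so
$N=\Sph^3$ by \cite{Iv}. In this case $\chi(M)=0$.
\end{proof}

\section{Classification when the model is $\RR^2\times\Sph^2$}\label{prod}

Here Lemma~\ref{maxp} is applied to the sum of the largest two eigenvalues. The
following computation is essentially the one in \cite[Lemma 4.1]{WW}.

\begin{lemma}\label{ineq2}
On a $4$-dimensional shrinker, let $\sigma=\lambda_1+\lambda_2$ and
$u=\lambda_3+\lambda_4=R-\sigma$. Then
\[
\Delta_fu\ge(u-\sigma)(1-2K_{34})+\sigma(1-R)+4\lambda_1\lambda_2.
\]
\end{lemma}

\begin{proof}
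For $j=1,2$ we have $K_{j3}+K_{j4}=\lambda_j-K_{12}$. So \eqref{eig} with $k=2$
reads
\[
\Delta_fu\ge u(1-2K_{34})+2K_{12}\sigma-2(\lambda_1^2+\lambda_2^2).
\]
Substitute $2K_{12}=2K_{34}-u+\sigma$ and
$\lambda_1^2+\lambda_2^2=\sigma^2-2\lambda_1\lambda_2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{sect} and \ref{biric}]
Since $\sup R<\frac32$, the third limit in Theorem~\ref{limit} does not occur.
Thus $\sigma\to0$ along a sequence of times $t_i\to\infty$ on each flow line,
and $R\le1$ on $E$ by \eqref{mono}.

In dimension $4$, the bi-Ricci curvature of an orthonormal pair spanning a
plane $P$ equals $\frac R2-K(P^\perp)$. Its nonnegativity therefore means that
$K\le\frac R2$. So under the hypotheses of either theorem, $K\le\frac12$ on
$E$.

Lemma~\ref{ineq2} now gives $\Delta_fu\ge0$ on $E$. By Lemma~\ref{maxp}, $R$ is
constant and $\lambda_1=\lambda_2=0$ on a component of $E$. Lemma~\ref{boch}
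with $m=2$ shows that $(M,g)$ is isometric to $\RR^2\times\Sph^2$.
\end{proof}

\end{document}
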